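\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title[Central configurations for screened potentials]{The finiteness of central configurations for screened potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

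\begin{document}

\begin{abstract}
We study the $n$-body problem for the screened potentials $r^{-\sigma}K_\sigma(\kappa r)$, which include the Yukawa potential and the interaction of geostrophic point vortices. We prove that the number of central configurations with a given multiplier or moment of inertia is finite, for every number of bodies, in every dimension and for all positive masses. For the potentials that are not elementary, the same holds for masses of both signs outside an explicit union of quadrics.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A central configuration is an arrangement of point masses in which the acceleration of every body is the same multiple of its position. Place masses $m_1,\ldots,m_n$ at distinct points $q_1,\ldots,q_n\in\RR^d$ and write $r_{ij}=|q_i-q_j|$. For a pair potential $G$, the \emph{force function} and the \emph{moment of inertia} are
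\[
U=\sum_{i<j}m_im_j\,G(r_{ij}),\qquad I=\sum_{i=1}^n m_i|q_i|^2 .
\]
The configuration is \emph{central}, with \emph{multiplier} $\lambda\in\RR$, if
\begin{equation}\label{eq:cc}
\nabla U+\frac{\lambda}{2}\,\nabla I=0. \tag{CC}
\end{equation}
In the plane these equations describe bodies that rotate rigidly. They also describe rigidly rotating point vortices with circulations $m_i$.

For the Newtonian potential $G=1/r$, the sixth problem of Smale \cite{Smale} asks whether positive masses always have finitely many planar central configurations. This holds for four bodies \cite{HM06}, and for five bodies outside a set of masses of codimension two \cite{AK}. Recent preprints treat all positive masses for five and six bodies \cite{CT,LL5,Six}. For arbitrary $n$, Liu and Liu \cite{LL} prove finiteness in the plane for generic masses. Generic finiteness is also known in dimension $n-2$ \cite{HJ,Moeckel}. For the vortex potential $G=-\log r$ there are results for few vortices, see for instance \cite{HM09}, and Xue \cite{Xue} proves generic finiteness for all $n$. On the other hand, continua of solutions occur with a negative mass \cite{Roberts} and for potentials that are even powers of the distance \cite{Nurowski}.

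We answer the finiteness question for the \emph{screened potentials}
\begin{equation}\label{eq:G}
G_{\sigma,\kappa}(r)=r^{-\sigma}K_\sigma(\kappa r),\qquad \sigma\in\RR,\quad \kappa>0,
\end{equation}
where $K_\sigma$ is the modified Bessel function of the second kind. Up to a constant, \eqref{eq:G} is the fundamental solution of $(\kappa^2-\Delta)^a$ on $\RR^p$ when $\sigma=p/2-a$. The case $\sigma=1/2$ is the Yukawa potential $e^{-\kappa r}/r$. The case $\sigma=0$ governs geostrophic vortices and vortices in the London model of superconductivity. Special solutions such as regular polygons have been studied in detail \cite{KO,MS}, but we know of no earlier finiteness theorem for these potentials that covers all $n$. Theorem~\ref{thm:main} gives one for all $n$, all $d$ and all positive masses, with no genericity assumption. It does not settle the unscreened problem of Smale.

\begin{rem}
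Screened potentials are not homogeneous, so solutions of different sizes are not related by scaling. We therefore fix either $\lambda$ or $I$ and count labeled configurations up to \emph{congruence}. Equivalently, we count the vectors of mutual distances $(r_{ij})$.
\end{rem}

The same question arises in the study of energy landscapes \cite{Wales}, where one enumerates the critical points of
\begin{equation}\label{eq:energy}
E(q)=W(q)+\sum_{i<j}V_{ij}(r_{ij})
\end{equation}
for particles in space or on a sphere, with an external potential $W$. In many standard models the pair potentials $V_{ij}$ contain an exponential term. Examples are the Buckingham, Born--Mayer and Gaussian potentials. The o-minimality theorem of Wilkie \cite{Wilkie}, which builds on Khovanskii's theory of Pfaffian functions, shows that the critical set has finitely many connected components. It does not exclude a curve of noncongruent critical points. We exclude such curves for these models in Corollary~\ref{cor:clusters}.

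Our tools come from functional transcendence. For exponentials we use the argument by which Ax \cite{Ax} proved Schanuel's conjecture for power series. Its combination with o-minimality over the reals appears in \cite{KZ}. For Bessel functions we use the Lie algebra that Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN} attach to a connection form in their extension of Ax's theorem, together with the Goursat--Kolchin--Ribet criterion \cite[\S1.8]{Katz}. The algebraic independence of Bessel functions was studied by Siegel \cite{Siegel} and Kolchin \cite{Kolchin}. We need a version in which the arguments are arbitrary analytic functions, and we prove it directly.

\section{The critical points of screened potentials}\label{s:critical}

Fix $\sigma$, $\kappa$, real masses $m_1,\ldots,m_n$ and a number $I_0$. The \emph{Lagrange function} of \eqref{eq:cc} is
\begin{equation}\label{eq:Lambda}
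\Lambda=-U-\frac{\lambda}{2}(I-I_0).
\end{equation}
If $\lambda$ is a constant, its critical points are the central configurations with multiplier $\lambda$. If $\lambda$ is an additional variable, they are the central configurations with $I=I_0$. Since $(s^{-\sigma}K_\sigma(s))'=-s^{-\sigma}K_{\sigma+1}(s)$, we have
\begin{equation}\label{eq:dU}
-dU=\sum_{i<j}\varphi_{ij}\,d(\kappa r_{ij}),\qquad
\varphi_{ij}=m_im_j\,r_{ij}^{-\sigma}K_{\sigma+1}(\kappa r_{ij}).
\end{equation}
The identities and asymptotic formulas for Bessel functions that we use can be found in \cite[Chapter~10]{NIST}. In particular, $K_\sigma=K_{-\sigma}$ is positive on $(0,\infty)$.

Only the shape of \eqref{eq:dU} will matter. Recall that a \emph{Nash function} is a real analytic function with semialgebraic graph. The distances $r_{ij}$ are Nash functions away from collisions.

\begin{defn}\label{def:screened}
An analytic function $F$ on an open semialgebraic set $\Omega\subseteq\RR^N$ is \emph{screened} if
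\begin{equation}\label{eq:gradient}
\frac{\partial F}{\partial x_i}=a_i+\sum_{e=1}^k\varphi_e\frac{\partial g_e}{\partial x_i},\qquad i=1,\ldots,N,
\end{equation}
where $a_i$ and $g_e$ are Nash functions and one of the following holds.
\begin{itemize}
\item[(E)] Every $\varphi_e$ has the form $b_e\exp(-g_e)$ with $b_e$ Nash.
\item[(B)] Every $g_e$ is positive, and there are $\nu\in[0,\frac12)$ and $\rho\in\RR$ such that every $\varphi_e$ has the form $g_e^{\rho}\,\big(b_eK_\nu(g_e)+c_eK_{\nu-1}(g_e)\big)$ with $b_e,c_e$ Nash.
\end{itemize}
We call the $g_e$ the \emph{arguments} of $F$ and the $\varphi_e$ its \emph{forces}.
\end{defn}

The function $\Lambda$ is screened, with arguments $\kappa r_{ij}$. Indeed, if $\sigma\in\frac12+\ZZ$, then $K_{\sigma+1}(s)$ is $s^{-1/2}e^{-s}$ times a polynomial in $1/s$, and we are in case (E). Otherwise $\sigma\equiv\pm\nu$ modulo $\ZZ$ for some $\nu\in[0,\frac12)$. The recurrence $K_{a+1}(s)-K_{a-1}(s)=(2a/s)K_a(s)$ then puts us in case (B) with $\rho=-\sigma$.

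The next proposition reduces finiteness to a statement about arcs. A \emph{critical arc} of $F$ is the germ at $t=0$ of a real analytic map $x(t)$ into the critical set of $F$.

\begin{prop}\label{prop:arcs}
Let $F$ be screened. If the map $g=(g_1,\ldots,g_k)$ is constant along every critical arc, then it takes finitely many values on the critical set of $F$.
\end{prop}

\begin{proof}
The critical set $X$ is real analytic, so it is a countable union of connected analytic submanifolds \cite[\S2]{BM}. Every tangent vector to one of them is the velocity of a critical arc. Hence $g$ is constant on each of them, and $g(X)$ is countable.

By Wilkie's theorem \cite{Wilkie}, the real field expanded by all Pfaffian functions defined on a whole space $\RR^p$ is o-minimal. The functions $s(\tau)=e^\tau$, $v(\tau)=K_\nu(e^\tau)$ and $p=v'/v$ are analytic on $\RR$ and form a Pfaffian chain:
\[
s'=s,\qquad p'=s^2+\nu^2-p^2,\qquad v'=pv .
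\]
This holds for every real order. So the exponential, real powers and all $K_\nu$ are definable in this structure, and by \eqref{eq:gradient} so are $X$ and $g(X)$. A countable definable set is finite.
\end{proof}

\subsection{Derivations of the Lagrange equations along an arc}\label{ss:derivations}

Let $\FF$ be the field of germs of meromorphic functions at $t=0$. Let $\Der$ be the set of all $\CC$-linear derivations of $\FF$, with no continuity required. It is a vector space over $\FF$, it is closed under commutators, and it contains $D=d/dt$. Since the characteristic is zero, every $\CC$-linear derivation of a subfield containing $\CC$ extends to $\FF$. In particular, if $\delta p=0$ for all $\delta\in\Der$ with $\delta g=0$, then $p$ is algebraic over $\CC(g)$.

Given an analytic arc $x(t)$ in $\Omega$, we regard analytic functions on $\Omega$ as elements of $\FF$ by restricting them to the arc. A Nash function $a$ obeys the chain rule for every $\delta\in\Der$:
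\begin{equation}\label{eq:chain}
\delta a=\sum_{j=1}^N\frac{\partial a}{\partial x_j}\,\delta x_j .
\end{equation}
To see this, use the Artin--Mazur description \cite[Theorem~8.4.4]{BCR}. Near $x(0)$, the function $a$ is a coordinate of an analytic solution $z(x)$ of a polynomial system $P(x,z)=0$ with $\partial P/\partial z$ invertible. Applying $\delta$ to this system gives \eqref{eq:chain}.

The chain rule can fail for the forces, and we now measure this failure. In case (E), let $Y(s)$ be the $1\times1$ matrix $e^{-s}$. In case (B), put $\mu=\frac12-\nu\in(0,\frac12]$ and $Y(s)=s^\rho Z(s)$, where
\begin{equation}\label{eq:Z}
Z(s)=\sqrt{s}\begin{pmatrix}K_\nu(s)&I_\nu(s)\\-K_{\nu-1}(s)&I_{\nu-1}(s)\end{pmatrix},
\qquad
B(s)=\begin{pmatrix}\mu/s&1\\1&-\mu/s\end{pmatrix}.
\end{equation}
Here $I_\nu$ is the modified Bessel function of the first kind. The recurrence and Wronskian relations give $Z'=BZ$ and $\det Z=1$. In both cases $Y'=AY$ for a matrix $A$ of rational functions, and
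\begin{equation}\label{eq:phiY}
\varphi_e=\beta_e\,Y(g_e)\,\varepsilon,
\end{equation}
where $\beta_e$ is a row vector of Nash functions and $\varepsilon$ is the first standard basis vector.

\begin{defn}
The \emph{defect} of $\delta\in\Der$ along the arc is the tuple of matrices $\Theta(\delta)=(\Theta_1(\delta),\ldots,\Theta_k(\delta))$ over $\FF$ determined by
\begin{equation}\label{eq:defect}
\delta\big(Y(g_e)\big)=A(g_e)Y(g_e)\,\delta g_e+Y(g_e)\,\Theta_e(\delta).
\end{equation}
\end{defn}

The map $\Theta$ is $\FF$-linear and $\Theta(D)=0$. Along a critical arc, all defects satisfy a linear equation.

\begin{lem}\label{lem:kernel}
Let $x(t)$ be a critical arc of a screened function $F$. Then
\begin{equation}\label{eq:relation}
\sum_{e=1}^k (Dg_e)\;\beta_e\,Y(g_e)\,\Theta_e(\delta)\,\varepsilon=0\qquad\text{for all }\delta\in\Der .
\end{equation}
\end{lem}

\begin{proof}
The right side of \eqref{eq:gradient} is zero in $\FF$. We apply $\delta$ to it and use \eqref{eq:chain}, \eqref{eq:phiY} and \eqref{eq:defect}. The terms without a defect are exactly those of the ordinary chain rule, so
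\begin{equation}\label{eq:linearized}
\sum_{j=1}^N\frac{\partial^2F}{\partial x_i\partial x_j}\,\delta x_j
+\sum_{e=1}^k\frac{\partial g_e}{\partial x_i}\;\beta_e\,Y(g_e)\,\Theta_e(\delta)\,\varepsilon=0 .
\end{equation}
For $\delta=D$ this says that $Dx$ lies in the kernel of the Hessian. The Hessian is symmetric, so $Dx$ also lies in its left kernel. Multiplying \eqref{eq:linearized} by $Dx_i$ and summing over $i$ gives \eqref{eq:relation}.
\end{proof}

To use Lemma~\ref{lem:kernel} we must know which defects occur. The following structure is the one used in \cite{BCFN}, and in the commutative case in \cite{Ax}.

\begin{lem}\label{lem:lie}
Let $\hh$ be the set of defects whose entries are all constant. Then $\hh$ is a complex Lie algebra under the componentwise commutator, and it spans $\Theta(\Der)$ over $\FF$.
\end{lem}

\begin{proof}
Apply a second derivation to \eqref{eq:defect} and subtract the same expression with the two derivations exchanged. This gives
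\begin{equation}\label{eq:MC}
\Theta([\delta,\delta'])=\delta\Theta(\delta')-\delta'\Theta(\delta)+[\Theta(\delta),\Theta(\delta')].
\end{equation}
Taking $\delta=D$ shows that $\Theta(\Der)$ is stable under applying $D$ to all entries. Choose a basis of this space in reduced row echelon form. The derivative of a basis vector lies in the space and vanishes in every pivot position, so it is zero. Thus the basis lies in $\hh$. Finally, if $\Theta(\delta)$ and $\Theta(\delta')$ are constant, then \eqref{eq:MC} shows that their commutator is a defect.
\end{proof}

Linear equations for $\hh$ are identities that hold for all derivations. The next lemma transfers such identities to an algebraic curve, where we can count zeros and poles.

\begin{lem}\label{lem:curve}
Let $R\neq\CC$ be a finitely generated $\CC$-subalgebra of $\FF$ and let $T\subset R$ be finite. There are a compact connected Riemann surface $S$ and a $\CC$-algebra homomorphism from $R$ to the meromorphic functions on $S$ with the following properties.
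\begin{enumerate}
\item Nonzero elements of $T$ stay nonzero, and nonconstant elements of $T$ stay nonconstant.
\item If $f_i,h_i\in R$ satisfy $\sum f_i\,\delta h_i=0$ for all $\delta\in\Der$, then $\sum f_i\,dh_i=0$ on $S$.
\end{enumerate}
\end{lem}

\begin{proof}
The ring $R$ is the coordinate ring of an irreducible affine variety of positive dimension. Choose two smooth points such that every nonzero element of $T$ is nonzero at the first, and every nonconstant element of $T$ separates them. Let $S$ be the smooth projective model of an irreducible curve through both points. This gives (1). In (2), the form $\sum f_i\,dh_i$ is annihilated by every derivation of the fraction field of $R$. It therefore vanishes on the smooth locus of the variety, which contains a dense part of the curve.
\end{proof}

\subsection{Defects of exponentials and Bessel functions}\label{ss:defects}

We begin with case (E), where the argument is due to Ax \cite{Ax}.

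\begin{lem}\label{lem:exp}
In case (E) there is $\delta\in\Der$ with $\Theta_e(\delta)=Dg_e$ for all $e$.
\end{lem}

\begin{proof}
Put $y_e=\exp(-g_e)$, so that $\Theta_e(\delta)=\delta y_e/y_e+\delta g_e$. By Lemma~\ref{lem:lie}, the space $\Theta(\Der)\subseteq\FF^k$ is cut out by equations $\sum c_e\Theta_e=0$ with $c_e\in\CC$. It suffices to show that $v=\sum c_eg_e$ is constant for each such equation.

Suppose $v$ is not constant. Lemma~\ref{lem:curve}, applied to the algebra generated by the $g_e$ and $y_e^{\pm1}$, gives a compact Riemann surface on which $v$ is nonconstant and $dv=-\sum c_e\,dy_e/y_e$. At a pole of $v$, the left side has a pole of order at least two. The right side has only simple poles, which is a contradiction.
\end{proof}

\begin{ex}\label{ex:collinear}
Let three bodies move on a line in the order $1,2,3$, and put $g_{ij}=\kappa r_{ij}$. Then $g_{13}=g_{12}+g_{23}$. In case (E), the addition law of the exponential forces $\Theta_{13}=\Theta_{12}+\Theta_{23}$. So not every tuple is a defect, but $(Dg_{12},Dg_{23},Dg_{13})$ does satisfy this equation.
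\end{ex}

We will show that Bessel functions allow no relation of this kind. For the rest of this subsection we are in case (B), and $g_1,\ldots,g_k$ are \emph{distinct nonconstant} positive real analytic germs. Write $Z_e=Z(g_e)$. Since $Y=s^\rho Z$ and $\det Z=1$, the traceless part $\Theta^0_e(\delta)$ of $\Theta_e(\delta)$ is given by
\begin{equation}\label{eq:defect0}
\delta Z_e=B(g_e)Z_e\,\delta g_e+Z_e\,\Theta_e^0(\delta).
\end{equation}
Let $\fs\subseteq\sltwo(\CC)^k$ be the Lie algebra of traceless parts of elements of $\hh$. By Lemma~\ref{lem:lie}, every tuple $\Theta^0(\delta)$ is an $\FF$-linear combination of elements of $\fs$. The possibilities for $\fs$ are listed by the Goursat--Kolchin--Ribet criterion.

\begin{lem}\label{lem:cases}
After reordering $g_1,\ldots,g_k$, one of the following holds:
\begin{enumerate}
\item\label{case:one} there is a nonzero $v\in\CC^2$ with $\Theta^0_1(\delta)v\in\FF v$ for all $\delta$,
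\item\label{case:two} there is $C\in \mathrm{SL}_2(\CC)$ with $\Theta^0_1(\delta)\,C=C\,\Theta^0_2(\delta)$ for all $\delta$,
\item\label{case:three} $\fs=\sltwo(\CC)^k$.
\end{enumerate}
\end{lem}

\begin{proof}
A proper subalgebra of $\sltwo(\CC)$ is solvable and has a common eigenvector. So we are in Case~\ref{case:one} unless $\fs$ maps onto every factor. Assume that it does. Because $\sltwo(\CC)$ is simple, the image of $\fs$ in a product of two factors is either everything or the graph of an automorphism. All automorphisms are inner, so a graph gives Case~\ref{case:two}.

Assume finally that $\fs$ maps onto every product of two factors, and fix $e$. For each $f\neq e$, the ideal of elements of $\fs$ with vanishing $f$-th component maps onto the $e$-th factor. The iterated bracket of these ideals is contained in the $e$-th factor. It equals that factor because $\sltwo(\CC)$ is perfect. This gives Case~\ref{case:three}.
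\end{proof}

We rule out the first two cases in turn.

\begin{lem}\label{lem:case1}
Case~\ref{case:one} of Lemma~\ref{lem:cases} does not occur.
\end{lem}

\begin{proof}
Write $Z(s)v=(u_1(s),u_2(s))^T$. Then $u_1=\sqrt{s}\,y$ for a nonzero solution $y$ of the modified Bessel equation of order $\nu$, and $u_2/u_1=y'/y+\nu/s$. Put $p=u_2(g_1)/u_1(g_1)\in\FF$. If $\delta g_1=0$, then \eqref{eq:defect0} shows that $\delta(Z_1v)$ is a multiple of $Z_1v$, so $\delta p=0$. Hence $p$ is algebraic over $\CC(g_1)$. Since $g_1$ is nonconstant, $y'/y$ is an algebraic function of $s$.

By a theorem of Liouville, Bessel's equation of order $\nu$ has a nonzero solution with algebraic logarithmic derivative only if $\nu\in\frac12+\ZZ$; see \cite[\S\S4.7--4.75]{Watson} or \cite{Kolchin}. The substitution $s\mapsto is$ gives the same statement for the modified equation. This contradicts $0\le\nu<\frac12$.
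\end{proof}

The second case requires a lemma on algebraic curves.

\begin{lem}\label{lem:gauge}
Let $g_1,g_2$ be nonconstant meromorphic functions on a compact connected Riemann surface $S$. Suppose that a $2\times 2$ matrix $M$ of meromorphic functions satisfies $\det M=1$ and
\begin{equation}\label{eq:gauge}
dM=B(g_1)M\,dg_1-M\,B(g_2)\,dg_2 .
\end{equation}
Then $g_1=\pm g_2$.
\end{lem}

\begin{proof}
We use two classical estimates, valid for every analytic continuation of $Z$ along a path on which $\arg s$ has a limit \cite[\S\S10.30, 10.34, 10.40]{NIST}. As $s\to0$,
\begin{equation}\label{eq:zero}
\text{the first row of $Z$ is }O\big(|s|^{\mu}\log(1/|s|)\big)\text{ and the second is }O\big(|s|^{-\mu}\big).
\end{equation}
As $s\to\infty$, there is a constant invertible matrix $Q$ with
\begin{equation}\label{eq:infinity}
Z(s)=\left(\begin{pmatrix}1&1\\-1&1\end{pmatrix}+o(1)\right)\begin{pmatrix}e^{-s}&0\\0&e^{s}\end{pmatrix}Q .
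\end{equation}

Let $P\in S$, let $\tau$ be a local coordinate at $P$, and let $\tau\to0$ along a ray. Choose branches of $Z(g_1)$ and $Z(g_2)$ on the ray. By \eqref{eq:gauge}, the matrix $Z(g_1)^{-1}MZ(g_2)$ has derivative zero. Hence
\begin{equation}\label{eq:M}
M=Z(g_1)\,C'\,Z(g_2)^{-1}\qquad\text{for some }C'\in \mathrm{SL}_2(\CC).
\end{equation}

First we treat the poles of $g_1$ and $g_2$. The two estimates and $\det Z=1$ give $\log\|Z(g_i)\|=|\re g_i|+O(\log(1/|\tau|))$. Since $M$ and $M^{-1}$ are meromorphic, \eqref{eq:M} implies that on every ray
\begin{equation}\label{eq:real}
|\re g_1|-|\re g_2|=O\big(\log(1/|\tau|)\big).
\end{equation}
If a function has a pole of order $m$, then on a general ray its real part has exact order $|\tau|^{-m}$. So $g_1$ and $g_2$ have the same poles with the same orders. In particular they have the same degree $\ell$.

At a common pole $P$ of order $m$, choose $\tau$ with $g_1=\tau^{-m}$, and choose a ray on which $\re g_1=0$. On this ray $\re g_2$ is a convergent real Laurent series in $|\tau|$, so \eqref{eq:real} forces it to be bounded. By \eqref{eq:infinity} and \eqref{eq:M}, the matrix $M$ is bounded on the ray. Being meromorphic, it is holomorphic at $P$.

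Next let $P$ be any other point, and let $n_1,n_2\geq0$ be the orders of vanishing of $g_1,g_2$ at $P$. By \eqref{eq:M} and the adjugate formula for $Z^{-1}$, the entry $M_{12}$ is bilinear in the first rows of $Z(g_1)$ and $Z(g_2)$. Likewise $M_{21}$ is bilinear in their second rows. Thus \eqref{eq:zero} gives
\[
M_{12}=O\big(|\tau|^{\mu(n_1+n_2)}\log^2(1/|\tau|)\big),\qquad M_{21}=O\big(|\tau|^{-\mu(n_1+n_2)}\big).
\]
So $M_{12}$ has no poles on $S$ and vanishes at the zeros of $g_1$, which gives $M_{12}=0$. Moreover, $M_{21}$ has at most $2\mu\ell\leq\ell$ poles, counted with multiplicity.

The $(1,1)$ entry of \eqref{eq:gauge} now reads
\begin{equation}\label{eq:11}
dM_{11}=M_{21}\,dg_1+\mu M_{11}\left(\frac{dg_1}{g_1}-\frac{dg_2}{g_2}\right).
\end{equation}
At a common pole of order $m$, both $M_{11}$ and the form in parentheses are holomorphic. Hence $M_{21}\,dg_1$ is holomorphic there, and $M_{21}$ vanishes to order at least $m+1$. So $M_{21}$ has more than $\ell$ zeros and must vanish identically.

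The $(1,2)$ and $(2,1)$ entries of \eqref{eq:gauge} become $M_{22}\,dg_1=M_{11}\,dg_2$ and $M_{11}\,dg_1=M_{22}\,dg_2$. Together with $M_{11}M_{22}=1$, they give $M_{11}^4=1$ and $dg_1=\pm dg_2$. Then $M_{11}$ is constant, and \eqref{eq:11} gives $dg_1/g_1=dg_2/g_2$ because $\mu\neq0$. Therefore $g_1=\pm g_2$.
\end{proof}

\begin{lem}\label{lem:case2}
Case~\ref{case:two} of Lemma~\ref{lem:cases} does not occur.
\end{lem}

\begin{proof}
Put $M=Z_1CZ_2^{-1}$, so that $\det M=1$. When we compute $\delta M$ from \eqref{eq:defect0}, the two defects cancel. This leaves
\[
\delta M=B(g_1)M\,\delta g_1-M\,B(g_2)\,\delta g_2\qquad\text{for all }\delta\in\Der .
\]
The germs $g_1$ and $g_2$ are positive and distinct, so $g_1^2-g_2^2\neq0$. Apply Lemma~\ref{lem:curve} to the algebra generated by $g_1^{\pm1}$, $g_2^{\pm1}$ and the entries of $M$, with $T=\{g_1,\,g_2,\,g_1^2-g_2^2\}$. We obtain a solution of \eqref{eq:gauge} on a compact Riemann surface with $g_1,g_2$ nonconstant and $g_1\neq\pm g_2$. This contradicts Lemma~\ref{lem:gauge}.
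\end{proof}

\begin{lem}\label{lem:bessel}
Every element of $\sltwo(\CC)^k$ is the defect of some $\delta\in\Der$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:cases}, \ref{lem:case1} and~\ref{lem:case2}, we have $\fs=\sltwo(\CC)^k$. Scalar matrices do not affect commutators, so $\hh\supseteq[\hh,\hh]=[\fs,\fs]=\sltwo(\CC)^k$.
\end{proof}

\subsection{The main result and its consequences}\label{ss:main}

We now insert these defects into Lemma~\ref{lem:kernel}. The arguments are again allowed to be constant or to coincide along the arc.

\begin{prop}\label{prop:forces}
Let $x(t)$ be a critical arc of a screened function $F$.
\begin{enumerate}
\item In case (E) we have $\sum_e\varphi_e\,(Dg_e)^2=0$.
\item In case (B) we have $\sum_{e:\,g_e=h}\varphi_e=0$ for every nonconstant germ $h$.
\end{enumerate}
Consequently, if the forces are all positive or all negative on $\Omega$, then $(g_1,\ldots,g_k)$ takes finitely many values on the critical set of $F$.
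\end{prop}

\begin{proof}
For (1), substitute the derivation of Lemma~\ref{lem:exp} into \eqref{eq:relation}.

For (2), we may assume that $h$ is one of the $g_e$. Apply Lemma~\ref{lem:bessel} to the distinct nonconstant germs among the $g_e$. It gives $\delta$ such that $\Theta_e(\delta)=\diag(1,-1)$ when $g_e=h$, and $\Theta_e(\delta)=0$ for all other nonconstant $g_e$. Constant arguments do not contribute to \eqref{eq:relation}. Since $\diag(1,-1)\,\varepsilon=\varepsilon$, that equation becomes $(Dh)\sum_{g_e=h}\varphi_e=0$, and $Dh\neq0$.

If the forces have a common strict sign, then (1) and (2) show that every $g_e$ is constant along every critical arc. The last statement follows from Proposition~\ref{prop:arcs}.
\end{proof}

\begin{theorem}[Main Result]\label{thm:main}
For every $n\geq2$, $d\geq1$ and $\sigma\in\RR$ there is a number $N(n,d,\sigma)$ with the following property. Let $\kappa>0$, and suppose that either
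\begin{enumerate}
\item the masses $m_1,\ldots,m_n$ are positive, or
\item $\sigma\notin\frac12+\ZZ$, the masses are real, and $\sum_{\{i,j\}\in J}m_im_j\neq0$ for every nonempty set $J$ of pairs.
\end{enumerate}
Then, up to congruence, the potential $G_{\sigma,\kappa}$ has at most $N(n,d,\sigma)$ central configurations in $\RR^d$ with any given multiplier, and at most $N(n,d,\sigma)$ with any given moment of inertia.
\end{theorem}

\begin{proof}
Both sets of configurations come from the critical set of the screened function $\Lambda$ in \eqref{eq:Lambda}, with $\lambda$ regarded as a constant or as a variable. Its arguments are the $\kappa r_{ij}$ and its forces are given by \eqref{eq:dU}. Under assumption (1) the forces are positive. By Proposition~\ref{prop:forces}, only finitely many vectors $(r_{ij})$ occur.

Under assumption (2) we are in case (B). Suppose that some mutual distance is a nonconstant germ $r$ along a critical arc, and let $J$ be the set of pairs with $r_{ij}=r$ on the arc. Proposition~\ref{prop:forces} gives
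\[
r^{-\sigma}K_{\sigma+1}(\kappa r)\sum_{\{i,j\}\in J}m_im_j=0,
\]
which contradicts (2). So Proposition~\ref{prop:arcs} gives finiteness in this case too.

It remains to find a uniform bound. For fixed $n$, $d$ and $\sigma$, the sets of distance vectors form a family with parameters $(m,\kappa,\lambda)$ or $(m,\kappa,I_0)$. Both families are definable in the o-minimal structure from the proof of Proposition~\ref{prop:arcs}. The finite members of a definable family have bounded cardinality \cite[Chapter~3]{vdD}.
\end{proof}

\begin{rem}[Geostrophic vortices]
Take $d=2$ and $\sigma=0$. Theorem~\ref{thm:main} shows that $n$ geostrophic vortices have finitely many rigidly rotating configurations for each angular velocity, unless some sum of products of pairs of circulations vanishes. This covers all circulations of one sign, and in particular identical vortices.
\end{rem}

Definition~\ref{def:screened} places no condition on the Nash terms $a_i$. We may therefore add algebraic forces of either sign, as well as algebraic constraints.

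\begin{cor}\label{cor:clusters}
In \eqref{eq:energy}, let $W$ be a polynomial and let $V_{ij}=P_{ij}+w_{ij}H_{ij}$. Assume that the derivatives $P_{ij}'$ are Nash functions on $(0,\infty)$, and that the constants $w_{ij}$ are all positive or all negative. Assume also that, for some $\kappa_{ij}>0$, either
\begin{enumerate}
\item $H_{ij}=G_{\sigma,\kappa_{ij}}$ for all pairs, with $\sigma\in\RR$, or
\item $H_{ij}(r)=\exp(-\kappa_{ij}r^a)$ for all pairs, with $a>0$ rational.
\end{enumerate}
Then $E$ has finitely many collision-free critical points up to congruence, both on $(\RR^d)^n$ and on $(S^{d-1})^n$.
\end{cor}

\begin{proof}
The function $E$ is screened, with arguments $\kappa_{ij}r_{ij}$ or $\kappa_{ij}r_{ij}^a$. Its forces have the sign opposite to that of the $w_{ij}$. The same holds for $E-\sum_i\lambda_i(|q_i|^2-1)$ as a function of $q$ and $\lambda_1,\ldots,\lambda_n$, whose critical points give those of $E$ on $(S^{d-1})^n$. The arguments determine the distances, so the result follows from Proposition~\ref{prop:forces}.
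\end{proof}

Part (2) with $a=1$ covers Buckingham and Born--Mayer clusters with arbitrary electric charges. With $a=2$ it covers the Gaussian energy on spheres. Part (1) covers the potential $(1+\alpha e^{-\kappa r})/r$ for every $\alpha\neq0$. Thus a Yukawa correction to Newton's law, however small, gives finitely many central configurations with each multiplier for all positive masses.

In case (B), the screened terms themselves may mix attraction and repulsion.

\begin{cor}\label{cor:mixed}
Let $\sigma\notin\frac12+\ZZ$ and let $G=\sum_{l=1}^p w_l\,G_{\sigma,\kappa_l}$, where $0<\kappa_1<\cdots<\kappa_p$ and the $w_l$ are nonzero real numbers. For positive masses, $G$ has finitely many central configurations with any given multiplier or moment of inertia, up to congruence.
\end{cor}

\begin{proof}
The function $\Lambda$ is screened, in case (B), with arguments $\kappa_lr_{ij}$. Suppose some argument is nonconstant along a critical arc. Among the nonconstant arguments, let $h$ be the largest for small $t>0$. If $\kappa_lr_{ij}=h$, then $l=p$, since otherwise $\kappa_pr_{ij}$ would be larger. So all forces with argument $h$ have the sign of $w_p$, which contradicts Proposition~\ref{prop:forces}. Now apply Proposition~\ref{prop:arcs}.
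\end{proof}

For $\sigma=0$ and $p=2$ this includes the planar quasi-Morse potentials of \cite{CMP}.

\begin{rem}[Limits of the method]
If all forces are algebraic, as for $1/r$ and $-\log r$, then there are no defects and Lemma~\ref{lem:kernel} is empty. Our proof therefore gives no finiteness statement for the unscreened problems. It also does not cover the Morse potential. That potential falls under case (E) with forces of both signs, so the terms of $\sum\varphi_e(Dg_e)^2$ may cancel.
\end{rem}

The sign assumption in Proposition~\ref{prop:forces} cannot simply be dropped.

\begin{ex}
Let $p_1,\ldots,p_4$ be the vertices of a square in $\RR^3$, in cyclic order, and let
\[
F(x)=\sum_{j=1}^4(-1)^j\,G_{\sigma,\kappa}(|x-p_j|).
\]
On the line through the center of the square and perpendicular to it, the four distances agree and $\sum_j(-1)^j(x-p_j)=0$. So every point of this line is critical, and the arguments are not constant on it. The four forces add up to zero along the line, in agreement with Proposition~\ref{prop:forces}.
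\end{ex}

\begin{thebibliography}{99}

\bibitem{AK}
A.~Albouy and V.~Kaloshin.
Finiteness of central configurations of five bodies in the plane.
{\em Ann. of Math. (2)}, 176(1):535--588, 2012.

\bibitem{Ax}
J.~Ax.
On Schanuel's conjectures.
{\em Ann. of Math. (2)}, 93:252--268, 1971.

\bibitem{BM}
E.~Bierstone and P.~D. Milman.
Semianalytic and subanalytic sets.
{\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 67:5--42, 1988.

\bibitem{BCFN}
D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag, and J.~Nagloo.
A differential approach to Ax--Schanuel, I.
arXiv:2102.03384, 2021.

\bibitem{BCR}
J.~Bochnak, M.~Coste, and M.-F. Roy.
{\em Real algebraic geometry}.
Springer-Verlag, Berlin, 1998.

\bibitem{CMP}
J.~A. Carrillo, S.~Martin, and V.~Panferov.
A new interaction potential for swarming models.
{\em Phys. D}, 260:112--126, 2013.

\bibitem{CT}
Z.~Chen and Z.~Tong.
Finiteness of planar central configurations of five bodies for all positive masses: On Smale's sixth problem.
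arXiv:2610.16107, 2026.

\bibitem{vdD}
L.~van~den Dries.
{\em Tame topology and o-minimal structures}.
Cambridge University Press, Cambridge, 1998.

\bibitem{Six}
Finiteness of central configurations of six bodies in the plane for all positive masses.
Preprint, arXiv:2612.44272.

\bibitem{HJ}
M.~Hampton and A.~Jensen.
Finiteness of spatial central configurations in the five-body problem.
{\em Celestial Mech. Dynam. Astronom.}, 109(4):321--332, 2011.

\bibitem{HM06}
M.~Hampton and R.~Moeckel.
Finiteness of relative equilibria of the four-body problem.
{\em Invent. Math.}, 163(2):289--312, 2006.

\bibitem{HM09}
M.~Hampton and R.~Moeckel.
Finiteness of stationary configurations of the four-vortex problem.
{\em Trans. Amer. Math. Soc.}, 361(3):1317--1332, 2009.

\bibitem{Katz}
N.~M. Katz.
{\em Exponential sums and differential equations}.
Princeton University Press, Princeton, NJ, 1990.

\bibitem{KZ}
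J.~Kirby and B.~Zilber.
The uniform Schanuel conjecture over the real numbers.
{\em Bull. London Math. Soc.}, 38(4):568--570, 2006.

\bibitem{Kolchin}
E.~R. Kolchin.
Algebraic groups and algebraic dependence.
{\em Amer. J. Math.}, 90:1151--1164, 1968.

\bibitem{KO}
L.~G. Kurakin and I.~V. Ostrovskaya.
On stability of Thomson's vortex $N$-gon in the geostrophic model of the point Bessel vortices.
{\em Regul. Chaotic Dyn.}, 22(7):865--879, 2017.

\bibitem{LL5}
K.~Liu and Y.~Liu.
Finiteness of planar central configurations of five bodies with positive masses.
arXiv:2610.28168, 2026.

\bibitem{LL}
K.~Liu and Y.~Liu.
Generic finiteness of planar central configurations in the Newtonian $N$-body problem.
arXiv:2612.21783, 2026.

\bibitem{Moeckel}
R.~Moeckel.
Generic finiteness for Dziobek configurations.
{\em Trans. Amer. Math. Soc.}, 353(11):4673--4686, 2001.

\bibitem{MS}
G.~K. Morikawa and E.~V. Swenson.
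Interacting motion of rectilinear geostrophic vortices.
{\em Phys. Fluids}, 14(6):1058--1073, 1971.

\bibitem{Nurowski}
P.~Nurowski.
Continuous families of central configurations for even-power homogeneous potentials.
arXiv:2610.04136, 2026.

\bibitem{NIST}
F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert, and C.~W. Clark, editors.
{\em NIST handbook of mathematical functions}.
Cambridge University Press, Cambridge, 2010.

\bibitem{Roberts}
G.~E. Roberts.
A continuum of relative equilibria in the five-body problem.
{\em Phys. D}, 127:141--145, 1999.

\bibitem{Siegel}
C.~L. Siegel.
\"Uber einige Anwendungen diophantischer Approximationen.
{\em Abh. Preuss. Akad. Wiss., Phys.-Math. Kl.}, no.~1, 1929.

\bibitem{Smale}
S.~Smale.
Mathematical problems for the next century.
{\em Math. Intelligencer}, 20(2):7--15, 1998.

\bibitem{Wales}
D.~J. Wales.
{\em Energy landscapes}.
Cambridge University Press, Cambridge, 2003.

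\bibitem{Watson}
G.~N. Watson.
{\em A treatise on the theory of Bessel functions}.
Cambridge University Press, Cambridge, second edition, 1944.

\bibitem{Wilkie}
A.~J. Wilkie.
A theorem of the complement and some new o-minimal structures.
{\em Selecta Math. (N.S.)}, 5(4):397--421, 1999.

\bibitem{Xue}
J.~Xue.
Generic finiteness of rotating relative equilibria in the planar $N$-vortex problem.
arXiv:2611.19478, 2026.

\end{thebibliography}
\end{document}
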